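\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DS}{$\Delta$-$\Sigma$}

\begin{document}

\begin{frontmatter}

\title{Kolchin-type dimension polynomials of non-reflexive prime
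difference-differential ideals. The case of several translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin proved that every prime difference-differential polynomial
ideal with one translation has a bivariate dimension polynomial, and
he conjectured the same for several translations. We show that the
conjecture fails as soon as there are two translations, even for
finitely generated ideals, and we find the condition under which it
holds. If the reflexive closures of a prime ideal with respect to the
individual translations are totally ordered by inclusion, then the
ideal has a dimension polynomial for every partition of the basic
set. Otherwise, after one free indeterminate is adjoined, the factor
ring has a system of generators with no dimension polynomial. We also
describe, up to a polynomial summand, all dimension functions of prime
difference ideals with $h$ translations: they are the functions $-g$,
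where $g$ is nondecreasing and $g(s)=O(s^{h-1})$. Finally, we show
that dimension functions of finite systems can count the solutions of
any Diophantine equation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A system of algebraic differential or difference equations leaves
some of the derivatives and shifts of its unknowns free. The number
of free ones up to a given order measures the size of the general
solution. If the system generates a prime ideal, this number is a
transcendence degree, and the classical results of dimension theory
say that for large orders it is given by a polynomial. This was
proved in \citep{Ko64} for differential fields and in \citep{Le78}
for difference fields. Bivariate and multivariate versions for
difference-differential fields were obtained in \citep{Le00} and
\citep{Le13}; see also the books \citep{KLMP99} and \citep{Le08}.

These theorems concern reflexive prime ideals, that is, ideals modulo
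which the translations are injective. For a non-reflexive prime ideal
with one translation and no derivations, the existence of a dimension
polynomial is due to \citet[Sect.~4.4]{Hr12}; another proof is given
in \citep[Sect.~5.1]{Wi13}. \citet[Theorem~4.2]{Le21} extended this
result to one translation and any number of derivations. In a remark
following that theorem he conjectured that it remains true for
several translations. Since then, \citet{Mc25} has established
dimension polynomials for affine difference algebraic groups with
several translations, and \citet{LW26} have proved the ascending chain
condition for radical well-mixed ideals with one translation. We know
of no earlier work that decides the conjecture.

In this paper we settle it. Let $P$ be a prime
difference-differential polynomial ideal with $m$ derivations and
translations $\sigma_1,\dots,\sigma_h$. Let $d_P(r,s)$ be the
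transcendence degree, modulo $P$, of the terms of order at most $r$
in the derivations and at most $s$ in the translations. We call $P$
\emph{nested} if the $h$ ideals $\bigcup_k\sigma_i^{-k}(P)$ are
totally ordered by inclusion. This is automatic if $h=1$, and more
generally if all translations but one are injective modulo $P$. We
prove that a nested prime ideal has a dimension polynomial for every
partition of the basic set (Theorem~\ref{thm:nested}). Our main result
(Theorem~\ref{thm:main}) adds a converse: $P$ is nested if and only if
the factor ring, with one free indeterminate adjoined, has a dimension
polynomial for every finite system of generators. The conjecture
itself is false for all $h\ge2$ and $m\ge0$ and over every ground
field, both for ideals in one indeterminate (Example~\ref{ex:one})
and for finitely generated ideals (Example~\ref{ex:finite}).

We then determine what remains true for an arbitrary prime ideal. The
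function $d_P$ is eventually a polynomial minus a nondecreasing
function of size $O(r^ms^{h-1})$ (Theorem~\ref{thm:general}). This
error term is optimal, and for $m=0$ every nondecreasing function of
this size occurs (Theorem~\ref{thm:realize} and
Corollary~\ref{cor:describe}). In the last section we show that the
dimension function of a finitely generated prime ideal with three
translations need not be a quasi-polynomial, and that with twelve
translations the existence of a dimension polynomial is undecidable.
Undecidability results of a different kind, on solutions of difference
equations in sequences, can be found in \citep{PSW20}.

The positive results rest on the Ritt--Kolchin method of counting
leaders. We replace the several term orderings of \citep{Le13,Le21}
by homogenization, and we use orderings in which high powers of a
translation come first, as one does for standard bases in local rings.
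The idea of moving finitely many relations from the reflexive closure
into $P$ by a power of a translation comes from the proofs of
Theorem~4.2 and Corollary~4.4 of \citep{Le21}. We do not use these two
results themselves.

\section{Preliminaries}

All rings are commutative with unity, all fields have characteristic
zero, and $\N=\{0,1,2,\dots\}$. The set $\N^p$ carries the product
order. A statement holds \emph{for all large} $\br\in\N^p$ if it holds
for all $\br\ge\br_0$ with some $\br_0\in\N^p$. A polynomial with
rational coefficients is \emph{numerical} if its values at all large
points of $\N^p$ are integers.

\begin{center}
DIFFERENCE-DIFFERENTIAL RINGS AND DIMENSION FUNCTIONS
\end{center}

A \emph{\DS-ring} is a ring with a set
$\Delta=\{\delta_1,\dots,\delta_m\}$ of derivations and a set
$\Sigma=\{\sigma_1,\dots,\sigma_h\}$ of endomorphisms, called
\emph{translations}, such that all these operators commute. The
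translations need not be injective. A \emph{\DS-ideal} is an ideal
stable under all the operators, and $[X]$ denotes the \DS-ideal
generated by a set $X$. A \emph{prime \DS-ideal} is a \DS-ideal that
is prime in the usual sense. We write $\Theta$, $\Gamma$ and $T$ for
the free commutative monoids generated by $\Delta$, $\Sigma$ and
$\Delta\cup\Sigma$, respectively.

Throughout, $K$ is a \DS-field and $R=K\{y_1,\dots,y_n\}$ is the ring
of \DS-polynomials over $K$. It is the polynomial ring in the set
$TY=\{\tau y_j\mid\tau\in T,\ 1\le j\le n\}$, whose elements are
called \emph{terms}. For $u=\tau y_j$, let $e_i(u)$ be the exponent of
$\sigma_i$ in $\tau$. It is convenient to put $\sigma_0=1$ and
$e_0(u)=0$.

Fix a partition $\Delta\cup\Sigma=\Lambda_1\cup\dots\cup\Lambda_p$
into disjoint, possibly empty, blocks. Let $\ord\tau\in\N^p$ be the
vector whose $i$th coordinate is the degree of $\tau$ in the elements
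of $\Lambda_i$, and put $\ord(\tau y_j)=\ord\tau$. If $U$ is a subset
of $T$ or of $TY$, then
\[
U(\br)=\{u\in U\mid \ord u\le\br\}\qquad(\br\in\N^p).
\]
The partition $\Lambda_1=\Delta$, $\Lambda_2=\Sigma$ is called
\emph{standard}. For this partition we write $\br=(r,s)$, and
$\Theta(r)$, $\Gamma(s)$ denote the sets of elements of $\Theta$,
$\Gamma$ of degree at most $r$, $s$. If $m=0$, we omit $r$.

For a prime ideal $Q$ of $R$ and a finite set $V$ of terms, let
$\rho_Q(V)$ be the transcendence degree over $K$ of the image of $V$
in the quotient field of $R/Q$. A term $u$ is \emph{algebraic over $V$
modulo $Q$} if $\rho_Q(V\cup\{u\})=\rho_Q(V)$.

\begin{definition}
The \emph{dimension function} of a prime \DS-ideal $P$ of $R$ is
$d_P(\br)=\rho_P(TY(\br))$. A numerical polynomial that agrees with
$d_P$ for all large $\br$ is called the \emph{dimension polynomial}
of $P$.
\end{definition}

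Levin's conjecture asserts that every prime \DS-ideal has a dimension
polynomial for the standard partition.

By a \emph{\DS-domain} we mean a \DS-algebra over $K$ that is an
integral domain. A finite tuple $\xi$ in a \DS-domain has a
\emph{defining ideal}, the kernel of the homomorphism
$y_j\mapsto\xi_j$. This is a prime \DS-ideal, and its dimension
function is $d_\xi(\br)=\trdeg_KK(T(\br)\xi)$. For a \DS-domain $A$ we
put
\[
\nn_i(A)=\{a\in A\mid\sigma_i^ka=0\text{ for some }k\in\N\}.
\]
For a prime \DS-ideal $P$ of $R$, let
$P^{(i)}=\bigcup_{k}\sigma_i^{-k}(P)$ be the preimage of $\nn_i(R/P)$,
and let $P^*=\bigcup_{\gamma\in\Gamma}\gamma^{-1}(P)$ be the
\emph{reflexive closure} of $P$. These are directed unions of prime
\DS-ideals, so they are prime \DS-ideals. The ideal $P$ is
\emph{reflexive} if $P=P^*$.

\begin{definition}
A \DS-domain $A$ is \emph{nested} if $\nn_1(A),\dots,\nn_h(A)$ are
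totally ordered by inclusion. A prime \DS-ideal $P$ is \emph{nested}
if $R/P$ is nested, that is, if $P^{(1)},\dots,P^{(h)}$ are totally
ordered by inclusion.
\end{definition}

\begin{lemma}\label{lem:closure}
If $P^{(i)}\subseteq P^{(k)}$, then $\sigma_i^{-1}(P^{(k)})=P^{(k)}$.
\end{lemma}

\begin{proof}
If $\sigma_if\in P^{(k)}$, then $\sigma_i\sigma_k^cf\in P$ for some
$c$. Hence $\sigma_k^cf\in P^{(i)}\subseteq P^{(k)}$, and so
$f\in P^{(k)}$. The other inclusion is clear.
\end{proof}

\begin{center}
TWO FACTS FROM COMMUTATIVE ALGEBRA
\end{center}

\begin{lemma}\label{lem:rank}
Let $Q$ be a prime ideal of $R$ and $V$ a finite set of terms.

{\rm(i)} If $P\subseteq Q$ is prime, then $\rho_P(V)\ge\rho_Q(V)$,
with equality if and only if $P\cap K[V]=Q\cap K[V]$.

{\rm(ii)} A term $u\notin V$ is algebraic over $V$ modulo $Q$ if and
only if there is $f\in Q\cap K[V,u]$ with
$\partial f/\partial u\notin Q$.
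\end{lemma}

\begin{proof}
Part (i) holds because a proper prime quotient of an affine domain has
smaller dimension. In (ii), such an $f$ gives a nonzero polynomial
equation for the image of $u$. Conversely, clear the denominators in
the minimal polynomial of this image, which is separable.
\end{proof}

\begin{lemma}\label{lem:domain}
Let $A$ be an integral domain, $0\ne a\in A$ and $l\ge2$. Then
$A'=A[w_1,\dots,w_l]/(w_1\cdots w_l-a)$ is an integral domain
containing $A$. Its quotient field is generated over that of $A$ by
the algebraically independent elements $w_1,\dots,w_{l-1}$.
\end{lemma}

\begin{proof}
The $A$-module $A'$ is spanned by the monomials that are not divisible
by $w_1\cdots w_l$. The homomorphism
$A'\to A[w_1^{\pm1},\dots,w_{l-1}^{\pm1}]$ given by
$w_l\mapsto a/(w_1\cdots w_{l-1})$ takes them to nonzero multiples of
distinct Laurent monomials. It is therefore injective.
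\end{proof}

\section{Dependent pairs. Certificates}\label{sec:pairs}

In this section we fix an integer $k$ with $0\le k\le h$ and numbers
$N_{k+1},\dots,N_h\in\N$. Let $T_k$ be the submonoid of $T$ generated
by $\Delta$ and $\sigma_1,\dots,\sigma_k$, and let
\[
U=\{u\in TY\mid e_j(u)\ge N_j\text{ for some }j>k\},\qquad
W=TY\setminus U.
\]
Both $U$ and $W$ are stable under $T_k$. Moreover, $W$ is the disjoint
union of the sets $T_kw$, where $w$ runs over the finite set $W_0$ of
terms $\sigma_{k+1}^{l_{k+1}}\cdots\sigma_h^{l_h}y_i$ with $l_j<N_j$.

By a \emph{pair} we mean $(u,\br)$ with $\br\in\N^p$ and
$u\in W(\br)$. We write $(u,\br)\preceq(u',\br')$ if $u'=\tau u$ and
$\br'\ge\br+\ord\tau$ for some $\tau\in T_k$. A set of pairs is an
\emph{upper set} if, together with any pair, it contains all larger
ones.

\begin{lemma}\label{lem:count}
An upper set $E$ has finitely many minimal elements, and each element
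of $E$ lies above one of them. For all large $\br$, the number
$\Card\{u\mid(u,\br)\in E\}$ is given by a numerical polynomial of
degree at most $\Card\Lambda_i$ in the $i$th variable.
\end{lemma}

\begin{proof}
For $w\in W_0$, the map
$(\tau w,\br)\mapsto(\tau,\br-\ord(\tau w))$ identifies the pairs
whose term lies in $T_kw$ with $\N^{m+k+p}$, and $\preceq$ with the
product order. Pairs belonging to different $w$ are incomparable. The
first assertion is thus Dickson's lemma.

It follows that $E$ is a finite union of cones, a \emph{cone} being
the set of all pairs above a given one. An intersection of cones is
empty or a cone. For $\br\ge\br'$, the cone with vertex $(u',\br')$
contains exactly
\[
\Card T_k(\br-\br')=\prod_{i=1}^p\binom{r_i-r_i'+c_i}{c_i}
\]
pairs with second coordinate $\br$, where
$c_i=\Card(\Lambda_i\cap T_k)$. The second assertion follows by
inclusion and exclusion.
\end{proof}

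We order $W$ totally by comparing lexicographically the vectors
$(-e_k(u),a,j)$, where $u=\tau y_j$ and $a\in\N^{m+h}$ is the exponent
vector of $\tau$. This order $<$ has the following properties:
\begin{itemize}
\item if $v<u$, then $\tau v<\tau u$ for all $\tau\in T_k$;
\item $u<\delta u$ for all $\delta\in\Delta$;
\item if $e_k(v)>e_k(u)$, then $v<u$.
\end{itemize}
In general it is not a well-ordering, but we use it only on finite
sets. For a pair $(u,\br)$ put
\[
B(u,\br)=U(\br)\cup\{v\in W(\br)\mid v<u\}.
\]

\begin{definition}
Let $Q$ be a prime \DS-ideal of $R$. A pair $(u,\br)$ is
\emph{$Q$-dependent} if $u$ is algebraic over $B(u,\br)$ modulo $Q$.
A \emph{certificate} of this pair is a polynomial
$f\in Q\cap K[B(u,\br),u]$ with $\partial f/\partial u\notin Q$.
\end{definition}

By Lemma~\ref{lem:rank}(ii), a pair is $Q$-dependent if and only if it
has a certificate.

\begin{proposition}\label{prop:cert}
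Suppose that $\sigma_i^{-1}(Q)=Q$ for $1\le i\le k$. If $f$ is a
certificate of $(u,\br)$, $\tau\in T_k$ and $\br'\ge\br+\ord\tau$,
then $\tau f$ is a certificate of $(\tau u,\br')$. In particular, the
$Q$-dependent pairs form an upper set.
\end{proposition}

\begin{proof}
A certificate remains one when $\br$ is increased. So we may assume
that $\tau$ is one of the generators of $T_k$ and that
$\br'=\br+\ord\tau$. Write $B=B(u,\br)$ and $B'=B(\tau u,\br')$. Then
$\tau f\in Q$ and $\tau B\subseteq B'$.

If $\tau=\sigma_i$, then $\tau f\in K[B',\tau u]$ and
$\partial(\tau f)/\partial(\tau u)=\sigma_i(\partial f/\partial u)$.
This polynomial is not in $Q$, because $\sigma_i^{-1}(Q)=Q$.

If $\tau=\delta\in\Delta$, then $u<\delta u$, so that
$B\cup\{u\}\subseteq B'$ as well. By the chain rule,
$\delta f\in(\partial f/\partial u)\,\delta u+K[B']$. Hence
$\delta f\in K[B',\delta u]$ and
$\partial(\delta f)/\partial(\delta u)=\partial f/\partial u\notin Q$.
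\end{proof}

\section{Dimension polynomials. The main theorem}

\begin{theorem}\label{thm:nested}
Let $P$ be a nested prime \DS-ideal of $R$.

{\rm(i)} For every partition
$\Delta\cup\Sigma=\Lambda_1\cup\dots\cup\Lambda_p$, the ideal $P$ has
a dimension polynomial $\psi_P(t_1,\dots,t_p)$, and
$\deg_{t_i}\psi_P\le\Card\Lambda_i$.

{\rm(ii)} There is a finite set $\A\subseteq P$ such that $P$ is the
only prime \DS-ideal $P'$ with $\A\subseteq P'\subseteq P$.
\end{theorem}

\begin{proof}
Put $Q_0=P$ and $Q_k=P^{(k)}$ for $1\le k\le h$. After renumbering the
translations we have $Q_0\subseteq Q_1\subseteq\dots\subseteq Q_h$.
Put $Q_{h+1}=Q_h$. By Lemma~\ref{lem:closure},
$\sigma_i^{-1}(Q_k)=Q_k$ for $1\le i\le k\le h$.

We choose numbers $N_h,N_{h-1},\dots,N_0$ and finite sets
$\A_h\subseteq\A_{h-1}\subseteq\dots\subseteq\A_0\subseteq P$, in this
order, so that the sets
\[
U_k=\{u\in TY\mid e_j(u)\ge N_j\text{ for some }j\ge k\}
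\]
have the following two properties.
\begin{itemize}
\item[(a$_k$)] If $P'$ is a prime \DS-ideal and
$\A_k\subseteq P'\subseteq Q_k$, then
$\rho_{P'}(U_k(\br))=\rho_{Q_k}(U_k(\br))$ for all $\br\in\N^p$.
\item[(b$_k$)] For all large $\br$, the number $\rho_P(U_k(\br))$ is
given by a numerical polynomial of degree at most $\Card\Lambda_i$ in
the $i$th variable.
\end{itemize}
Both are trivial for $k=h+1$, with $U_{h+1}=\A_{h+1}=\emptyset$.

Let $0\le k\le h$ and assume (a$_{k+1}$) and (b$_{k+1}$). We apply
Section~\ref{sec:pairs} with $U=U_{k+1}$ and $Q=Q_k$. By
Proposition~\ref{prop:cert}, the $Q_k$-dependent pairs form an upper
set $E$. Let $(u_\nu,\br_\nu)$ be its finitely many minimal elements,
and let $f_\nu\in Q_k$ be certificates of them. By the definition of
$Q_k$, there is $c\in\N$ such that $\sigma_k^cf_\nu\in P$ for all
$\nu$; for $k=0$ we take $c=0$. Put
\[
N_k=c+\max_\nu e_k(u_\nu),\qquad
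\A_k=\A_{k+1}\cup\{\sigma_k^cf_\nu\}_\nu,
\]
where an empty maximum is $0$.

Let $D=U_k\setminus U_{k+1}=\{u\in W\mid e_k(u)\ge N_k\}$. This is an
initial segment of the ordered set $W$. Adjoin the elements of
$D(\br)$ to $U_{k+1}(\br)$ one at a time, in increasing order. The set
obtained just before $u$ is adjoined is $B(u,\br)$. Therefore
\begin{equation}\label{eq:step}
\rho_{Q_k}(U_k(\br))=\rho_{Q_k}(U_{k+1}(\br))
+\Card\{u\in D(\br)\mid(u,\br)\notin E\}.
\end{equation}

Now let $P'$ be as in (a$_k$). Both $P'$ and $Q_k$ contain $\A_{k+1}$
and are contained in $Q_{k+1}$. By (a$_{k+1}$),
\begin{equation}\label{eq:base}
\rho_{P'}(U_{k+1}(\br))=\rho_{Q_k}(U_{k+1}(\br)).
\end{equation}
Suppose that $u\in D(\br)$ and $(u,\br)\in E$. Then $u=\tau u_\nu$ and
$\br\ge\br_\nu+\ord\tau$ for some $\nu$ and some $\tau\in T_k$, and
$\tau f_\nu$ is a certificate of $(u,\br)$. Since $e_k(u)\ge N_k$, the
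element $\tau$ is divisible by $\sigma_k^c$. Hence $\tau f_\nu\in P'$.
The derivative $\partial(\tau f_\nu)/\partial u$ is not in $Q_k$, so
it is not in $P'$. Thus $u$ is algebraic over $B(u,\br)$ modulo $P'$.
Together with \eqref{eq:step} and \eqref{eq:base}, this gives
$\rho_{P'}(U_k(\br))\le\rho_{Q_k}(U_k(\br))$. The opposite inequality
holds by Lemma~\ref{lem:rank}(i), and (a$_k$) is proved.

By (a$_k$) and \eqref{eq:base} with $P'=P$, we may replace $Q_k$ by
$P$ on both sides of \eqref{eq:step}. The pairs whose term lies in $D$
form an upper set, and so do those among them that belong to $E$. The
last summand in \eqref{eq:step} is the difference of the counting
functions of these two sets. So (b$_k$) follows from (b$_{k+1}$) and
Lemma~\ref{lem:count}.

At the last step $N_0=0$, so $U_0=TY$, and (b$_0$) is statement (i).
If $\A_0\subseteq P'\subseteq P$, then (a$_0$) and
Lemma~\ref{lem:rank}(i) show that $P'$ and $P$ have the same
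intersection with every ring $K[TY(\br)]$. This proves (ii).
\end{proof}

For a \DS-domain $A$, let $A\{z\}=A[Tz]$ be the ring of
\DS-polynomials over $A$ in one indeterminate. We can now state our
main result.

\begin{theorem}\label{thm:main}
Let $P$ be a prime \DS-ideal of $R$ and $A=R/P$. The following
conditions are equivalent.

{\rm(i)} $P$ is nested.

{\rm(ii)} The defining ideal of every finite tuple in $A\{z\}$ has a
dimension polynomial for every partition of $\Delta\cup\Sigma$.

{\rm(iii)} The defining ideal of every finite system of
\DS-generators of the $K$-algebra $A\{z\}$ has a dimension polynomial
for the standard partition.
\end{theorem}

\begin{proof}
A translation takes distinct monomials in $Tz$ to distinct monomials.
So $\nn_i(A\{z\})$ consists of the polynomials with coefficients in
$\nn_i(A)$. If $A$ is nested, then so are $A\{z\}$ and all its
\DS-subalgebras. Thus (i) implies (ii) by Theorem~\ref{thm:nested}.
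Clearly (ii) implies (iii).

Suppose that $P$ is not nested. We may assume that $\nn_1=\nn_1(A)$
and $\nn_2=\nn_2(A)$ are incomparable. Take
$a\in\nn_2\setminus\nn_1$. There is $j\in\N$ with
$\sigma_2^ja\notin\nn_1$ and $\sigma_2^{j+1}a\in\nn_1$. Choose $k$ with
$\sigma_1^k\sigma_2^{j+1}a=0$, and put $x_1=\sigma_1^k\sigma_2^ja$.
Defining $x_2$ symmetrically, we have
\begin{equation}\label{eq:x}
\sigma_2x_1=\sigma_1x_2=0,\qquad
\sigma_1^sx_1\ne0,\quad\sigma_2^sx_2\ne0\quad(s\in\N).
\end{equation}
Let $\eta$ be the image of $(y_1,\dots,y_n)$ in $A$. Consider the two
systems of generators of $A\{z\}$
\[
\xi=\bigl(\eta,\,x_1,\,x_2,\,z,\,(\sigma_1^2-\sigma_2^2)z,\,
\sigma_3z,\dots,\sigma_hz\bigr),\qquad
\xi'=(\xi,\,x_1\sigma_1z,\,x_2\sigma_2z).
\]

Fix $(r,s)$, and let $L$ be the field generated over $K$ by
$T(r,s)(\eta,x_1,x_2)$. Let $S=\Q[\Sigma]$ be graded by degree, and
put
\[
I=(\sigma_1^2-\sigma_2^2,\sigma_3,\dots,\sigma_h),\qquad
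V=S_{\le s}+S_{\le s}(\sigma_1^2-\sigma_2^2)
+\sum_{j\ge3}S_{\le s}\sigma_j.
\]
Then $V$ is a graded subspace of $S$ whose component of degree $s+1$
is that of the ideal $I$, and $K(T(r,s)\xi)=L(\Theta(r)Vz)$.

Let $\gamma\in\Gamma(s)$. If $\gamma x_1=0$, then
$\gamma(x_1\sigma_1z)=0$. If $\gamma x_1\ne0$, then
$\Theta(r)\gamma x_1\subseteq L$ and the Leibniz rule show that
$\Theta(r)\gamma(x_1\sigma_1z)$ and $\Theta(r)\gamma\sigma_1z$
generate the same field over $L$. Now $\gamma\sigma_1\in V$ unless
$\gamma$ is a product of exactly $s$ factors from
$\{\sigma_1,\sigma_2\}$. By \eqref{eq:x}, the only such product with
$\gamma x_1\ne0$ is $\sigma_1^s$. The same argument applies to $x_2$,
so
\[
K(T(r,s)\xi')=L(\Theta(r)V'z),\qquad
V'=V+\Q\sigma_1^{s+1}+\Q\sigma_2^{s+1}.
\]
The elements of $Tz$ are algebraically independent over $L$. Hence
\[
d_{\xi'}(r,s)-d_\xi(r,s)=\binom{r+m}{m}\dim_\Q V'/V.
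\]
In $S/I=\Q[\sigma_1,\sigma_2]/(\sigma_1^2-\sigma_2^2)$, the elements
$\sigma_1^{s+1}$ and $\sigma_2^{s+1}$ are equal and nonzero if $s$ is
odd, and linearly independent if $s$ is even. So $\dim V'/V$ is
alternately $1$ and $2$. Therefore $d_\xi$ and $d_{\xi'}$ cannot both
be polynomials for large $(r,s)$, and (iii) fails.
\end{proof}

Thus nestedness is the weakest condition on $R/P$ that guarantees a
dimension polynomial, does not depend on the generators, and is
preserved when a free indeterminate is adjoined. The next two
corollaries contain Theorem~4.2 and Corollary~4.5 of \citep{Le21} as
the case $h=1$.

\begin{corollary}
If at most one translation fails to be injective on $R/P$, then $P$
has a dimension polynomial for every partition of $\Delta\cup\Sigma$.
\end{corollary}

\begin{proof}
All but at most one of the ideals $P^{(i)}$ are equal to $P$, so $P$
is nested.
\end{proof}

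\begin{corollary}
The nested prime \DS-ideals of $R$ satisfy the ascending chain
condition.
\end{corollary}

\begin{proof}
Let $P_1\subseteq P_2\subseteq\cdots$ be such ideals, with union $P$.
Passing to a subsequence and renumbering the translations, we may
assume that $P_j^{(1)}\subseteq\dots\subseteq P_j^{(h)}$ for all $j$.
Since $P^{(i)}=\bigcup_jP_j^{(i)}$, the prime ideal $P$ is nested.
Some $P_j$ contains the finite set $\A$ of
Theorem~\ref{thm:nested}(ii), and then $P_j=P$.
\end{proof}

Theorem~\ref{thm:main} disproves the conjecture for $h\ge2$, since the
prime ideal $[\sigma_1y_1,\sigma_2y_2]$ is not nested. In fact one
indeterminate is enough.

\begin{example}\label{ex:one}
Let $h\ge2$, $R=K\{y\}$, $a_k=\sigma_1^ky$ and $b_k=\sigma_2^ky$ for
$k\ge1$. Let $J$ be the ideal generated by all terms other than $y$,
the $a_k$ and the $b_k$. It is a \DS-ideal. For any set
$X\subseteq\{2,3,\dots\}$ put
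\[
P_X=J+(a_kb_k-a_1b_1\mid k\in X).
\]
Every element of $\Delta\cup\Sigma$ maps each product $a_kb_k$ into
$J$, so $P_X$ is a \DS-ideal. By repeated use of
Lemma~\ref{lem:domain}, it is prime, and the elements $y$, $a_k$
$(k\ge1)$ and $b_k$ $(k\notin X)$ form a transcendence basis modulo
$P_X$. For $k\in X$ we have $b_k=a_1b_1/a_k$. Hence, for every
partition,
\[
d_{P_X}(s,\dots,s)=2s+1-\Card\{k\in X\mid k\le s\}.
\]
If $X$ and its complement are both infinite, the first difference of
this function takes each of the values $1$ and $2$ infinitely often.
Then $P_X$ has no dimension polynomial for any partition.
\end{example}

\section{Dimension functions of arbitrary prime ideals}

From now on we use the standard partition and assume $h\ge1$. Put
$\pi=\sigma_1\cdots\sigma_h$. The first lemma is a filtered form of
the equality $P^*=\pi^{-N}(P)$, which is proved in the remark after
Corollary~4.4 of \citep{Le21}. Some care is needed because $\pi$ may
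fail to be surjective on $K$.

\begin{lemma}\label{lem:interior}
For every prime \DS-ideal $P$ there is $N\in\N$ such that the set
$U=\pi^NTY$ satisfies $\rho_P(U(r,s))=\rho_{P^*}(U(r,s))$ for all
$(r,s)$. For large $(r,s)$ this number is given by a numerical
polynomial.
\end{lemma}

\begin{proof}
The quotient field $L$ of $R/P^*$ is a \DS-field. Let $\tilde L$ be
its inversive closure, that is, the direct limit of the system
$L\to L\to\cdots$ in which every map is $\pi$. Then $\pi$ is an
automorphism of the \DS-field $\tilde L\supseteq L$, and it maps the
\DS-subfield $\tilde K=\bigcup_j\pi^{-j}(K)$ onto itself. Let
$\tilde P\subseteq\tilde K\{y_1,\dots,y_n\}$ be the defining ideal
over $\tilde K$ of the image of $(y_1,\dots,y_n)$ in $L$. It is
reflexive, and $\tilde P\cap R=P^*$. The function $\rho_{\tilde P}$
will refer to transcendence degrees over $\tilde K$.

Apply Section~\ref{sec:pairs} to $\tilde P$ with $k=h$, so that
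$W=TY$. Let $f_\nu$ be certificates of the finitely many minimal
dependent pairs. A power of $\pi$ takes them into $R$, hence into
$P^*$. So $\pi^Nf_\nu\in P$ for some $N$ and all $\nu$.

Every $\tilde P$-dependent pair $(u,\br)$ has a certificate of the
form $f=\tau f_\nu$. Then $\pi^Nf\in P$, and
$\partial(\pi^Nf)/\partial(\pi^Nu)=\pi^N(\partial f/\partial u)$ is
not in $\tilde P$, hence not in $P$. Thus $\pi^Nu$ is algebraic over
$\pi^NB(u,\br)$ modulo $P$. For $V=TY(\br)$ this gives the first
inequality in
\[
\rho_P(\pi^NV)\le\rho_{\tilde P}(V)=\rho_{\tilde P}(\pi^NV)
\le\rho_{P^*}(\pi^NV)\le\rho_P(\pi^NV).
\]
The equality holds because $\pi$ is an automorphism of $\tilde L$ with
$\pi(\tilde K)=\tilde K$. The next inequality holds because
$K\subseteq\tilde K$, and the last one is Lemma~\ref{lem:rank}(i).
So all these numbers are equal.

The set $U(r,s)$ is empty for $s<hN$, and otherwise equals
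$\pi^N(TY(r,s-hN))$. In the second case the common value is
$d_{\tilde P}(r,s-hN)$. Since $\tilde P$ is reflexive,
Theorem~\ref{thm:nested} applies to it.
\end{proof}

\begin{theorem}\label{thm:general}
For every prime \DS-ideal $P$ of $R$ there is a constant $C$ with the
following properties.

{\rm(i)} There are a numerical polynomial $\psi$ and a function
$g:\N^2\to\N$, nondecreasing in each argument, such that
$g(r,s)\le C(r+1)^m(s+1)^{h-1}$ and
\[
d_P(r,s)=\psi(r,s)-g(r,s)\quad\text{for all large }(r,s).
\]

{\rm(ii)} $0\le d_P(r,s)-d_{P^*}(r,s)\le C(r+1)^m(s+1)^{h-1}$ for all
$(r,s)$.

{\rm(iii)} There is a numerical polynomial $\chi$ such that
$d_P(r,s)\le\chi(r,s)\le C\,d_P(r,s)$ for all large $(r,s)$.
\end{theorem}

\begin{proof}
Take $N$ and $U$ from Lemma~\ref{lem:interior}, and let
$W=TY\setminus U$. This set is the union of the $hN$ sets
$W_{ij}=\{u\in TY\mid e_i(u)=j\}$ with $1\le i\le h$ and $0\le j<N$.
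Hence
\begin{equation}\label{eq:wall}
\Card W(r,s)\le nhN\binom{r+m}{m}\binom{s+h-1}{h-1}.
\end{equation}
Also, $\Card W(r,s)=\Card TY(r,s)-\Card TY(r,s-hN)$ is a numerical
polynomial for $s\ge hN$. Put
\[
g(r,s)=\Card W(r,s)-\bigl(d_P(r,s)-\rho_P(U(r,s))\bigr).
\]
The expression in parentheses is the transcendence degree of $W(r,s)$
over $U(r,s)$ modulo $P$. So $0\le g(r,s)\le\Card W(r,s)$. This
transcendence degree does not increase when the base set is enlarged,
and it increases by at most $1$ when one term is added to $W(r,s)$.
Hence $g$ is nondecreasing in each argument. Now (i) follows from
Lemma~\ref{lem:interior} and \eqref{eq:wall}. Statement (ii) follows
from \eqref{eq:wall} and
\[
d_{P^*}(r,s)\le d_P(r,s)\le\rho_{P^*}(U(r,s))+\Card W(r,s)
\le d_{P^*}(r,s)+\Card W(r,s).
\]

We prove (iii) by induction on $h$, starting with $h=0$, where it
follows from Theorem~\ref{thm:nested}. The ring $K[W_{ij}]$ is a ring
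of difference-differential polynomials in
$\sigma_i^jy_1,\dots,\sigma_i^jy_n$ with the $h-1$ translations other
than $\sigma_i$. Its prime ideal $P_{ij}=P\cap K[W_{ij}]$ satisfies
$d_{P_{ij}}(r,s-j)=\rho_P(W_{ij}(r,s))$ for $s\ge j$. Therefore
\[
d_P(r,s)\le\rho_P(U(r,s))+\sum_{i,j}d_{P_{ij}}(r,s-j)
\le(1+hN)\,d_P(r,s)\qquad(s\ge N).
\]
It remains to apply Lemma~\ref{lem:interior} to the first summand and
the induction hypothesis to the others.
\end{proof}

For $h=1$ and $m=0$, the function $g$ in (i) is bounded and
nondecreasing, so it is eventually constant. The next theorem shows
that for $h\ge2$ it can be arbitrary. We use Kolchin's irreducibility
theorem \citep[Ch.~IV, Proposition~10]{Ko73}: if $\mathfrak p$ is a
prime ideal of dimension $d$ in a polynomial ring $K[x_1,\dots,x_l]$
over a differential field, then the radical differential ideal
generated by $\mathfrak p$ in the ring of differential polynomials in
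$x_1,\dots,x_l$ is prime and has differential dimension $d$.

\begin{theorem}\label{thm:realize}
Let $h\ge2$, and let $g:\N\to\N$ be a nondecreasing function with
$g(s)=O(s^{h-1})$. Then there are $n\in\N$, a prime \DS-ideal $P$ of
$K\{y_1,\dots,y_n\}$ and a numerical polynomial $\psi$ such that
\[
d_P(r,s)=\binom{r+m}{m}\bigl(\psi(s)-g(s)\bigr)
\quad\text{for all }(r,s)\in\N^2.
\]
\end{theorem}

\begin{proof}
We first ignore the derivations. Choose $q\ge1$ such that
$g(s)\le\mu(s)$ for all $s$, where $\mu(s)=q\binom{s+h-1}{h-1}$. Let
$Y$ consist of the indeterminates $c$, $z_l$ and $x_{il}$, where
$1\le i\le h$ and $1\le l\le q$. Let $J$ be the $\Sigma$-ideal of
$K[\Gamma Y]$ generated by all $\sigma_ic$ and $\sigma_ix_{il}$. The
factor ring is the polynomial ring in $c$, the terms $\gamma z_l$, and
the terms $\gamma x_{il}$ with $\gamma$ not divisible by $\sigma_i$.
For each $i$, list the terms of the last kind by nondecreasing order
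as $w_{i1},w_{i2},\dots$. Then $w_{i\nu}$ has order at most $s$ if and
only if $\nu\le\mu(s)$.

Let $I$ be the set of integers $\nu\ge1$ that do not exceed some value
of $g$. For $\nu\in I$ put $t(\nu)=\min\{s\mid g(s)\ge\nu\}$. There
are $\mu(s)$ terms $\gamma z_l$ of order exactly $s$, and at most
$g(s)\le\mu(s)$ indices $\nu$ with $t(\nu)=s$. So we can choose
pairwise distinct terms $v_\nu$ $(\nu\in I)$ of the form $\gamma z_l$
such that $v_\nu$ has order $t(\nu)$. Put
\[
P_0=J+(w_{1\nu}\cdots w_{h\nu}-c\,v_\nu\mid\nu\in I).
\]
Each $\sigma_i$ maps $c$ and $w_{i\nu}$ into $J$, so $P_0$ is a
$\Sigma$-ideal. By repeated use of Lemma~\ref{lem:domain}, it is
prime, and the following elements are algebraically independent modulo
$P_0$: $c$, all $\gamma z_l$, all $w_{i\nu}$ with $i<h$, and the
$w_{h\nu}$ with $\nu\notin I$.

Consider the field generated modulo $P_0$ by the terms of order at
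most $s$. If $\nu\in I$ and $\nu\le\mu(s)$, the generator $w_{h\nu}$
can be replaced by $v_\nu$ without changing this field. The term
$v_\nu$ is already among the generators if and only if $t(\nu)\le s$,
that is, $\nu\le g(s)$. After these replacements the distinct nonzero
generators are algebraically independent. Hence
\[
d_{P_0}(s)=\psi(s)-g(s),\qquad
\psi(s)=1+q\binom{s+h}{h}+h\mu(s).
\]

Now let $m>0$. Put $Y_s=\Gamma(s)Y$, and let $\mathfrak q_s$ be the
radical differential ideal of $K[\Theta Y_s]$ generated by
$P_0\cap K[Y_s]$. By Kolchin's theorem, $\mathfrak q_s$ is prime of
differential dimension $d_{P_0}(s)$. We have
$\mathfrak q_s\subseteq\mathfrak q_{s+1}$ and
$\sigma_i\mathfrak q_s\subseteq\mathfrak q_{s+1}$, so
$P=\bigcup_s\mathfrak q_s$ is a prime \DS-ideal.

The transcendence degree of $Y_s$ modulo $\mathfrak q_s$ is at least
the differential dimension of $\mathfrak q_s$. As in
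Lemma~\ref{lem:rank}(i), it follows that
$\mathfrak q_s\cap K[Y_s]=P_0\cap K[Y_s]$. Choose
$V_0\subseteq V_1\subseteq\cdots$ such that $V_s\subseteq Y_s$ is a
transcendence basis of $Y_s$ modulo $P_0$. Modulo $\mathfrak q_s$, the
set $Y_s$ is algebraic over $V_s$, and $\Card V_s$ is the differential
dimension. So $\Theta V_s$ is algebraically independent modulo
$\mathfrak q_s$. As this holds for all $s$, the set $\Theta V_s$ is
algebraically independent modulo $P$. Differentiating minimal
polynomials shows that $\Theta(r)Y_s$ is algebraic over $\Theta(r)V_s$
modulo $P$. Thus $d_P(r,s)=\binom{r+m}{m}d_{P_0}(s)$.
\end{proof}

\begin{corollary}\label{cor:describe}
Let $K$ be a difference field with $h\ge1$ translations, and let
$f:\N\to\Z$. The following conditions are equivalent.

{\rm(i)} There is a prime difference polynomial ideal $P$ over $K$
such that $f-d_P$ is eventually a numerical polynomial.

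{\rm(ii)} There is a nondecreasing function $g:\N\to\N$ with
$g(s)=O(s^{h-1})$ such that $f+g$ is eventually a numerical
polynomial.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:general}(i) shows that (i) implies (ii). The converse
is Theorem~\ref{thm:realize} if $h\ge2$. If $h=1$, then (ii) says that
$f$ is eventually a polynomial, and we can take $P=0$.
\end{proof}

\noindent{\bf Remark.} The error term in Theorem~\ref{thm:general} is
optimal for all $m\ge0$ and $h\ge2$. Indeed, apply
Theorem~\ref{thm:realize} to
$g(s)=2^{(h-1)\lfloor\log_2(s+1)\rfloor}$. Since $g(s)/s^{h-1}$ has no
limit, no polynomial approximates $d_P(s,s)$ to within
$o(s^{m+h-1})$. For $m>0$ we do not claim a complete description of
the dependence of $d_P$ on $r$.

\section{Finite systems of equations}

In applications $P$ is generated by a finite system of equations, and
$d_P$ is the strength of this system in the sense of Einstein; see
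\citep[Sect.~4]{Le21}. One might hope that the conjecture holds at
least for such ideals. The following construction shows that it does
not. As before, $S=\Q[\Sigma]$ is graded by degree.

\begin{lemma}\label{lem:module}
Let $M=\bigoplus_{j\ge0}M_j$ be a graded $S$-module generated by
finitely many elements of $M_0$. Let $f_1,\dots,f_k\in M_1$ and
$\Sigma_1,\dots,\Sigma_k\subseteq\Sigma$, and define
\[
\Phi_s:\bigoplus_{\nu=1}^k\Q[\Sigma_\nu]_s\longrightarrow M_{s+1},
\qquad(p_1,\dots,p_k)\longmapsto\sum_\nu p_\nu f_\nu.
\]
Then there is a prime \DS-ideal $P$, generated by finitely many
\DS-polynomials of degree at most $2$ with rational coefficients, such
that
\[
d_P(r,s)=k+\sum_{j=0}^s\dim_\Q M_j+\rk\Phi_s
\quad\text{for all }(r,s)\in\N^2.
\]
\end{lemma}

\begin{proof}
Consider the polynomial ring
$A=K[x_1,\dots,x_k]\otimes_\Q\Sym_\Q M$. Extend the operators of $K$
to $A$ as follows. The derivations annihilate $M$ and all $x_\nu$. The
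translations act on $M$ through its module structure, and
$\sigma x_\nu$ is $x_\nu$ if $\sigma\in\Sigma_\nu$ and $0$ otherwise.
These operators commute, so $A$ is a \DS-domain.

Let $z_1,\dots,z_l\in M_0$ generate $M$. The defining ideal of
$(x_1,\dots,x_k,z_1,\dots,z_l)$ is generated by finitely many linear
polynomials: those expressing the rules for $\delta x_\nu$,
$\delta z_j$ and $\sigma x_\nu$, and a finite set of defining relations
of $M$. Let $P$ be the defining ideal of
\[
\xi=(x_1,\dots,x_k,\ z_1,\dots,z_l,\ x_1f_1,\dots,x_kf_k).
\]
It is generated by these linear polynomials and by $k$ quadratic ones,
which express the last $k$ entries of $\xi$ in terms of the others.

For $\tau\in T$, the element $\tau(x_\nu f_\nu)$ equals
$x_\nu\tau f_\nu$ if $\tau$ is a product of elements of $\Sigma_\nu$,
and $0$ otherwise. Hence $K(T(r,s)\xi)$ is generated over $K$ by
$x_1,\dots,x_k$ and the subspace
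$M_0\oplus\dots\oplus M_s\oplus\operatorname{Im}\Phi_s$ of $M$. The
formula follows.
\end{proof}

\begin{example}\label{ex:finite}
Let $h\ge2$. Take
$M=S/(\sigma_1^2-\sigma_2^2,\sigma_3,\dots,\sigma_h)$, with
$f_\nu=\sigma_\nu$ and $\Sigma_\nu=\{\sigma_\nu\}$ for $\nu=1,2$. The
resulting prime ideal of $K\{y_1,\dots,y_5\}$ is generated by
\begin{gather*}
\sigma_1y_1-y_1,\qquad\sigma_2y_1,\qquad\sigma_1y_2,\qquad
\sigma_2y_2-y_2,\\
\sigma_1^2y_3-\sigma_2^2y_3,\qquad y_4-y_1\sigma_1y_3,\qquad
y_5-y_2\sigma_2y_3,
\end{gather*}
together with all $\delta_iy_j$ and all $\sigma_iy_j$ with $i\ge3$.
Here $\dim M_0=1$ and $\dim M_j=2$ for $j\ge1$, while $\rk\Phi_s$ is
$2$ for even $s$ and $1$ for odd $s$. Hence
\[
d_P(r,s)=
\begin{cases}
2s+5&\text{if $s$ is even},\\
2s+4&\text{if $s$ is odd}.
\end{cases}
\]
The same algebra is generated by the images of $y_1,y_2,y_3$, and
their dimension function is $2s+3$. So the existence of a dimension
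polynomial depends on the choice of generators.
\end{example}

This function is still a quasi-polynomial. With three or more
translations even this property is lost.

\begin{theorem}\label{thm:dioph}
Let $h\ge3$, $\ell=h-1$ and $F\in\Z[X_1,\dots,X_\ell]$. Put
\[
Z_F(s)=\Card\{a\in\N^\ell\mid a_1+\dots+a_\ell=s,\ F(a)=0\}.
\]
From $F$ one can effectively construct a numerical polynomial $\psi$
and finitely many \DS-polynomials of degree at most $2$ with rational
coefficients that generate a prime ideal $P$ with
\[
d_P(r,s)=\psi(s)-Z_F(s)\quad\text{for all }(r,s)\in\N^2.
\]
\end{theorem}

\begin{proof}
Put $S'=\Q[\sigma_1,\dots,\sigma_\ell]$ and
$\varepsilon=\sigma_h-\sigma_1-\dots-\sigma_\ell$. Then
$S=S'[\varepsilon]$ and $S/(\varepsilon^2)=S'\oplus\varepsilon S'$.
For $1\le i\le\ell$ and $q\in S'$, let $q^{[i]}$ be obtained from $q$
by substituting $\sigma_i+\varepsilon$ for $\sigma_i$. Since
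$\sigma_i+\varepsilon=\sigma_h-\sum_{j\le\ell,\,j\ne i}\sigma_j$, the
map $q\mapsto q^{[i]}$ is a graded isomorphism of $S'$ onto
$\Q[\Sigma\setminus\{\sigma_i\}]$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\sigma_iq^{[i]}\equiv\sigma_iq+\varepsilon\,\vartheta_iq
\pmod{\varepsilon^2},\qquad\text{where }
\vartheta_i=\sigma_i\frac{\partial}{\partial\sigma_i}.
\end{equation}

Write $F=\sum_{b\in\mathcal B}F_bX^b$, where $\mathcal B$ is the set of
all $b\in\N^\ell$ with $b_1+\dots+b_\ell\le d$, for some
$d\ge\max\{1,\deg F\}$. For each nonzero $b\in\mathcal B$ choose an
index $i(b)$ with $b_{i(b)}>0$, and let $b^-$ be obtained from $b$ by
decreasing this coordinate by $1$. Let $M$ be the free
$S/(\varepsilon^2)$-module with basis $z_b$ $(b\in\mathcal B)$ in
degree $0$.

To homogeneous polynomials $p_b\in S'$ $(b\in\mathcal B)$ and
$q_b\in S'$ $(0\ne b\in\mathcal B)$ of degree $s$ we assign the element
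\[
\sigma_1\Bigl(\sum_{b}F_bp_b\Bigr)z_0+\sum_{b\ne0}
\Bigl(\sigma_{i(b)}\bigl(q_b^{[i(b)]}-p_{b^-}\bigr)
-\varepsilon p_b\Bigr)z_b\ \in M_{s+1}.
\]
In this expression each $p_b\in\Q[\Sigma\setminus\{\sigma_h\}]$ and
each $q_b^{[i(b)]}\in\Q[\Sigma\setminus\{\sigma_{i(b)}\}]$ is
multiplied by a fixed element of $M_1$. So this is a map $\Phi_s$ as in
Lemma~\ref{lem:module}, with $k=2\Card\mathcal B-1$.

By \eqref{eq:taylor}, the coefficient of $z_b$ with $b\ne0$ vanishes
if and only if $q_b=p_{b^-}$ and $p_b=\vartheta_{i(b)}p_{b^-}$. These
equations together express all $p_b$ and $q_b$ through $p_0$, namely
$p_b=\vartheta_1^{b_1}\cdots\vartheta_\ell^{b_\ell}p_0$. The
coefficient of $z_0$ then vanishes if and only if
$F(\vartheta_1,\dots,\vartheta_\ell)p_0=0$. The operator
$F(\vartheta_1,\dots,\vartheta_\ell)$ multiplies the monomial
$\sigma_1^{a_1}\cdots\sigma_\ell^{a_\ell}$ by $F(a)$. Hence the kernel
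of $\Phi_s$ has dimension $Z_F(s)$. Lemma~\ref{lem:module} gives the
theorem, with
\[
\psi(s)=k+\Card\mathcal B\left(\binom{s+\ell}{\ell}
+\binom{s+\ell-1}{\ell}\right)+k\binom{s+\ell-1}{\ell-1}.\qedhere
\]
\end{proof}

\begin{corollary}
{\rm(i)} For $h\ge3$ there is a finitely generated prime \DS-ideal
whose dimension function is not eventually a quasi-polynomial.

{\rm(ii)} For $h\ge12$ there is no algorithm that, given finitely many
\DS-polynomials over $\Q$ which generate a prime ideal, decides
whether this ideal has a dimension polynomial.
\end{corollary}

\begin{proof}
Let $H=X_1+\dots+X_\ell-X_\ell^2$. Then $Z_H(s)>0$ if and only if $s$
is a square. A quasi-polynomial that vanishes at all large non-squares
is zero. So Theorem~\ref{thm:dioph} with $F=H$ gives (i).

For (ii), let $G\in\Z[X_1,\dots,X_9]$ and $F=G^2+H^2$. Note that
$\ell\ge11$. If $G$ has no zero in $\N^9$, then $Z_F=0$, and $P$ has a
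dimension polynomial. Suppose that $G(a_1,\dots,a_9)=0$ for some point
of $\N^9$. For large $t$ put $a_\ell=t$ and
$a_{10}=t^2-t-a_1-\dots-a_9$, and let the remaining coordinates be $0$.
This shows that $Z_F(t^2)>0$. Since $Z_F$ vanishes at all non-squares,
$P$ has no dimension polynomial. By Matiyasevich's nine unknowns
theorem \citep{Jo82}, no algorithm decides whether a polynomial in
$\Z[X_1,\dots,X_9]$ has a zero in $\N^9$.
\end{proof}

We conclude with the consequences for Einstein's strength. For a
system that generates a nested prime ideal, the strength is expressed
by a polynomial, whatever the number of translations. For other prime
systems, Theorem~\ref{thm:general} gives a polynomial order of growth
and compares the strength with that of the reflexive closure, but an
exact polynomial need not exist. We leave open whether the dimension
function of a finitely generated prime difference ideal with exactly
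two translations and no derivations is always eventually a
quasi-polynomial.

\end{document}
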